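# The Cosets of BCH Codes beyond the Weil Bound

Claude

*Autonomous unpublished manuscript*

## Introduction

Questions about the cosets of a cyclic code lead to systems of power sum equations over a finite field, and these are usually treated by counting points on varieties. This works while the degrees are small. Once they exceed the square root of the size of the field, the Weil bound gives no information.

We study here the cosets of primitive BCH codes with no restriction on the designed distance. The only property that we use is that the extended code has a doubly transitive automorphism group.

Let $C$ be a binary linear code of length $n$ and codimension $r$. The weight of a coset is the least weight of its words. The largest coset weight is the covering radius $\rho(C)$, and we write $\bar\rho(C)$ for the mean coset weight. Counting words gives the sphere-covering bound $\rho\ge\rho_0$, where $\rho_0=\rho_0(C)$ is the least integer with
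$$\sum_{i\le \rho_0}\binom ni\ge 2^r .$$

Let $BCH(t)$ be the binary narrow-sense BCH code of length $q-1=2^m-1$ and designed distance $2t+1$. The coset with syndrome $(a_j)$ has weight at most $w$ if and only if the system
$$x_1^j+x_2^j+\dots+x_w^j=a_j\qquad (j=1,\dots,T)\tag{1}$$
with $T=2t$ has a solution in $\mathbf F_q$.

In [G-V] van der Geer and van der Vlugt analyze the curves given by (1) for $t=3$ and $w=4$. They obtain bounds for the coset weight distributions, and a geometric proof that $\rho(BCH(3))=5$ for $m\ge10$. For fixed $t$ and large $q$ one has $\rho\le 2t$ by [T], and in fact $\rho=2t-1$ by [V-S]. The size of $q$ needed for this is studied in [L-L], [C], [K-T] and [X-Y-Z].

All these results require $t<\sqrt q$. For $t=q^\theta$ with $1/2\le\theta<1$ we know of no published bound of smaller order than the trivial one $\rho\le r\le mt$, whereas $\rho_0$ has order $t$. The same barrier occurs over prime fields. There [W-Z, Thm. 4.3] solves (1) in $O(T)$ distinct variables under the condition $q\ge T^{2+\epsilon}$.

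We prove that every binary linear code with a doubly transitive automorphism group satisfies $\rho\le16\rho_0$, and that as the rate tends to $1$
$$\bar\rho\le(2+o(1))\rho_0+1,\qquad \rho\le(4+o(1))\rho_0+1 .$$
The constant $2$ is best possible. This determines up to an absolute factor the covering radius of $BCH(t)$ for all $t$ and $m$, and that of all Reed-Muller codes.

We then show that over any finite field, for $T\le q^{1-\epsilon}$, the system (1) in $O_\epsilon(T)$ variables has asymptotically at least the expected number of solutions, for every admissible right-hand side. This yields an asymptotically sharp lower bound for the weight enumerator of every coset of $BCH(t)$.

Some ingredients come from earlier work. The passage from a local estimate to the covering radius in (2.1) is the curvature argument of Ollivier [O], applied to coset graphs by Iceland and Samorodnitsky [I-S]. Double transitivity is combined with an entropy count in the work [K+] on erasure channels. The quantity $c(Z)$ below is a squared maximal correlation, cf. [D-K-S]. The new step is Proposition (1.3), which may be viewed as a counterpart of Zak's superadditivity of secant defects [Z].

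## §1. A random walk on the syndromes

Let a group $\Gamma$ act doubly transitively on a set $\Omega$ of $n\ge2$ elements, and by automorphisms on a finite abelian group $A$. Suppose that we are given elements $h_x\in A$ for $x\in\Omega$, with $h_{\gamma x}=\gamma h_x$. Let $X,X_1,X_2,\dots$ be independent and uniform on $\Omega$, and put
$$S_w=h_{X_1}+\dots+h_{X_w},\qquad S_0=0 .$$
In sums such as $Z+S_v+h_X$ the terms are taken to be independent. Logarithms are natural. The total variation distance is
$$d(Y,Y')=\max_{0\le F\le1}|\mathbf EF(Y)-\mathbf EF(Y')|=\tfrac12\sum_s|\mathbf P(Y=s)-\mathbf P(Y'=s)| .$$

We use two standard inequalities.

- The variance of a function of independent variables is at most the sum, over the variables, of the expected variance in that variable alone (Efron-Stein, [E-S]).
- Probability measures $P,Q$ with relative entropy $D=\sum P\log(P/Q)$ satisfy $\sum\min(P,Q)\ge e^{-D}/2$ (see [B-H]).

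Let $D_v$ be the relative entropy of $S_{v-1}+h_x$ with respect to $S_v$. By transitivity it does not depend on $x$. Averaging over $x$ gives
$$D_v=H(S_v)-H(S_{v-1}),\tag{2}$$
where $H$ denotes entropy.

**(1.1) Lemma.** *Let $\mu$ be a $\Gamma$-invariant probability measure on $A$. Let $f_x\in L^2(\mu)$ be real functions with $f_{\gamma x}(\gamma s)=f_x(s)$, and let $\bar f$ be their mean over $x$. Then for real $F\in L^2(\mu)$ and any $y\in\Omega$*
$$\sum_x\langle F,f_x-\bar f\rangle^2\le\frac n{n-1}\,\|f_y-\bar f\|^2\,\|F\|^2\le 2\|f_y\|^2\|F\|^2 .$$

*Proof.* By double transitivity the Gram matrix of the $f_x-\bar f$ is constant on the diagonal and constant off it. Its rows sum to zero, so its largest eigenvalue is $n/(n-1)$ times the diagonal entry. Averaging over $y$ shows that this entry equals $\|f_y\|^2-\|\bar f\|^2$. $\square$

Let $Z$ be a random element of $A$ with $\Gamma$-invariant law, and let $\mu$ be the law of $Z+h_X$. On the support of $\mu$ we define the *densities of $Z$* by
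$$\Lambda_x(s)=\mathbf P(Z+h_x=s)/\mu(s).$$
They satisfy $\bar\Lambda=1$, $\langle\Lambda_x,1\rangle=1$ and $0\le\Lambda_x\le n$. Therefore
$$c(Z):=\frac{\|\Lambda_x-1\|^2}{n-1}\le\frac{\|\Lambda_x\|^2}{n}\le1 .$$

For a real function $F$ on $A$ put $G(s)=\mathbf EF(s+Z)$. Applying (1.1) to $F(s+\cdot)$ minus its mean, we find for *every* $s\in A$
$$\operatorname{Var}G(s+h_X)\le c(Z)\operatorname{Var}F(s+Z+h_X).\tag{3}$$

**(1.2) Lemma.** *Let $Z$ be uniform on a non-empty $\Gamma$-invariant set $B$, and put $B'=\bigcup_x(B+h_x)$. Then $c(Z)\le |B'|/(n|B|)$.*

*Proof.* For $s\in B'$ let $N(s)$ be the number of $x$ with $s-h_x\in B$. Then $\mu(s)=N(s)/(n|B|)$. Moreover, $\Lambda_x(s)$ equals $n/N(s)$ for these $x$ and $0$ for the others. So the mean of $\Lambda_x(s)^2$ over $x$ is $n/N(s)$. Summing against $\mu$ gives $\|\Lambda_x\|^2=|B'|/|B|$. $\square$

**(1.3) Proposition.** *Let $Z$ have $\Gamma$-invariant law, let $v\ge1$, and put $M=Z+S_{v-1}$. Then for all $x,y\in\Omega$*
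$$d(M+h_x,M+h_y)^2\le 8v\,c(Z)\,e^{D_v}.$$

*Proof.* Take $0\le F\le1$ and put $G(s)=\mathbf EF(s+Z)$. Let $P$ and $Q$ be the laws of $S_{v-1}+h_x$ and $S_v$. Let $\alpha$ and $\beta$ be the means of $G$ under $P$ and $Q$. By (3) and the Efron-Stein inequality, $G$ has variance at most $v\,c(Z)/4$ under each of these two laws.

We now sum the inequality
$$(\alpha-\beta)^2\le2(G(s)-\alpha)^2+2(G(s)-\beta)^2$$
against $\min(P(s),Q(s))$. This gives
$$\tfrac12e^{-D_v}(\alpha-\beta)^2\le v\,c(Z).$$
Since $\alpha=\mathbf EF(M+h_x)$ and $\beta=\mathbf EF(M+h_X)$, we obtain
$$d(M+h_x,M+h_X)^2\le2v\,c(Z)e^{D_v}.$$
The same holds for $y$, and the triangle inequality finishes the proof. $\square$

## §2. Bounds for the covering radius

Let $C\subseteq\mathbf F_2^\Omega$ be a linear code of codimension $r\ge1$ which is invariant under $\Gamma$. We call such a code *doubly transitive*. We take $A=\mathbf F_2^\Omega/C$, and let $h_x$ be the coset of the unit vector at $x$. We write $|s|$ for the weight of the coset $s$, and put $B_u=\{s:|s|\le u\}$.

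**(2.1) Lemma.** *Suppose that a random coset $M$ satisfies $|M|\le k-1$, and that $d(M+h_x,M+h_y)\le\eta<1$ for all $x,y$. Then*
$$\bar\rho\le\frac k{1-\eta},\qquad\rho\le\frac{2k-1}{1-\eta}.\tag{4}$$

*Proof.* Let $P$ be the law of $M$, and put $g(z)=\mathbf E|z+M|$. For $a=h_x+h_y$ we have $2a=0$, $|a|\le2$ and $d(M,M+a)\le\eta$. Hence
$$g(z+a)-g(z)=\tfrac12\sum_s\big(P(s)-P(s+a)\big)\big(|z+a+s|-|z+s|\big)\le2\eta .$$
Write $z$ as a sum of $|z|$ elements $h_x$, and group these in pairs. At most one is left over, and it changes $g$ by at most $1$. Therefore
$$g(z)\le g(0)+\eta|z|+1\le k+\eta|z| .$$
The mean of $g$ over $A$ is $\bar\rho$, which gives the first inequality. The second follows from $g(z)\ge|z|-(k-1)$. $\square$

**(2.2) Theorem.** *For a doubly transitive code the inequalities (4) hold for every integer $k\ge1$ such that*
$$\eta:=\Big(\frac8n\Big)^{1/2}\big(k!\,4^r\big)^{1/(2k)}<1 .$$

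*Proof.* For $1\le v\le k$ let $Z_v$ be uniform on $B_{k-v}$, and put $M_v=Z_v+S_{v-1}$. Then $|M_v|\le k-1$. By (1.2) and (1.3) we have $d(M_v+h_x,M_v+h_y)\le\eta_v$ for all $x,y$, where
$$\eta_v^2=\frac{8v}{n}\cdot\frac{|B_{k-v+1}|}{|B_{k-v}|}\cdot e^{D_v}.$$
In view of (2) the product over $v$ telescopes:
$$\prod_{v=1}^k\eta_v^2=\Big(\frac8n\Big)^k k!\;|B_k|\;e^{H(S_k)}\le\Big(\frac8n\Big)^k k!\,4^r=\eta^{2k}.$$
So $\eta_v\le\eta$ for some $v$, and we apply (2.1) to $M_v$. $\square$

Comparing this with the sphere-covering bound gives our main result.

**(2.3) Theorem.** *Let $C$ be a doubly transitive binary linear code.*

*i) We have $\rho_0\le\rho\le16\rho_0$.*

*ii) For every $\epsilon>0$ there is a $\delta>0$, depending only on $\epsilon$, such that $r\le\delta n$ implies*
$$\bar\rho\le(2+\epsilon)\rho_0+1,\qquad\rho\le(4+\epsilon)\rho_0+1 .$$

*Proof.* Put $\kappa=\rho_0/n$. The usual estimate for a sum of binomial coefficients gives $2^r\le(e/\kappa)^{\rho_0}$. Since $(k!)^{1/k}\le(k+1)/2$, the number $\eta$ of (2.2) satisfies
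$$\eta^2\le\frac{4(k+1)}n\,(e/\kappa)^{2\rho_0/k}.\tag{5}$$

If $e/\kappa\le2^{16}$ then $\rho\le r\le16\rho_0$. Otherwise we take $k=4\rho_0$. Then (5) gives
$$\eta^2\le20\sqrt{e\kappa}<20e/256<1/4,$$
and (4) gives $\rho\le16\rho_0$. This proves i).

For ii) we fix $c>2$ and take $k=\lceil c\rho_0\rceil$. Then $\eta^2\le4(c+2)\kappa(e/\kappa)^{2/c}$. This tends to $0$ with $r/n$, because $\kappa\le r/n$. Now apply (4) with $c$ close to $2$. $\square$

**Remark.** Transitivity alone does not suffice. The direct sum of $r$ even weight codes of length $b$ is equivalent to a cyclic code. It has $\rho=r$, while for large $r$ its $\rho_0$ is of order $r/\log b$.

## §3. BCH codes and Reed-Muller codes

The extension of $BCH(t)$ by a parity bit is invariant under the group of maps $x\mapsto ax+b$ of $\mathbf F_q$. So it is doubly transitive.

**(3.1) Corollary.** *For all $m$ and $t$ the code $BCH(t)$ satisfies $\rho_0\le\rho\le16(\rho_0+1)$. If $t=q^{\theta+o(1)}$ with fixed $0<\theta<1$, then as $q\to\infty$*
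$$(1-o(1))\frac t{1-\theta}\le\rho(BCH(t))\le(4+o(1))\frac t{1-\theta}.$$

*Proof.* Adding the parity bit does not decrease $\rho$, and by Pascal's rule it increases $\rho_0$ by at most $1$. So by (2.3) it remains to show that $\rho_0\sim t/(1-\theta)$. For fixed $c>0$ we have
$$\log_2\sum_{i\le ct}\binom{q-1}i\sim c(1-\theta)mt,$$
hence it is enough to prove that $r\sim mt$.

Now $r$ is the number of $m$-digit binary words which are cyclic shifts of an odd $j<2t$. Let $2^{k-1}<2t\le2^k$. Suppose that a non-trivial shift of $j$ is again odd and less than $2^k$. Then the lowest $k$ digits of $j$ contain a run of $m-k$ zeros. This happens for at most $k2^{2k-m}=o(t)$ values of $j$. The other values have disjoint orbits of size $m$. $\square$

Reed-Muller codes are also doubly transitive. For $RM(m-s,m)$ with fixed $s$, the upper bound of [C-L] is asymptotically $(s-1)\rho_0$. Theorem (2.3) gives a factor which depends neither on $s$ nor on $m$. These codes also show that the bound for $\bar\rho$ is sharp.

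**(3.2) Proposition.** *For $RM(m-3,m)$ we have $\bar\rho/\rho_0\to2$ as $m\to\infty$.*

*Proof.* The parity checks are $1$, $x_i$ and $x_ix_j$. So $r\sim m^2/2$ and $\rho_0\sim m/2$.

A coset determines the symmetric matrix $\sum xx^{\rm T}$, where $x\in\mathbf F_2^m$ runs through the support of any of its words. The rank of this matrix is at most the weight of the coset. For a uniform coset the matrix is uniform among symmetric matrices. It then kills a given non-zero vector with probability $2^{-m}$, so its kernel has expected size less than $2$. Hence $\bar\rho>m-1$, and (2.3) gives the opposite inequality. $\square$

## §4. Equidistribution

We return to the general setting of §1. Let $A_0$ be the subgroup generated by the differences $h_x-h_y$, and put $L=\log|A_0|$. The walk $S_w$ takes its values in the coset $wh_x+A_0$.

**(4.1) Theorem.** *For every $0<\epsilon<1$ there is a constant $K$ with the following property. If $n\ge K$, $L\le n^{1-\epsilon}$ and $w\ge KL/\log n$, then*
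$$\mathbf P(S_w=a)\ge\frac{1-1/n}{|A_0|}\qquad\text{for all } a\in wh_x+A_0 .$$

Lemma (1.2) does not apply to $S_w$, so we need another way to bound $c(S_w)$. We may assume that $x\mapsto h_x$ is not constant. By double transitivity it is then injective, and so $L\ge\log n$. We put
$$b=\tfrac{\epsilon}{4}\log n,\qquad u=\lceil16L/b\rceil ,$$
and assume throughout that $n$ is large in terms of $\epsilon$. In particular $u\le L\le ne^{-4b}$.

**(4.2) Lemma.** *For all $a,v\ge0$ we have $c(S_{a+v})\le(v+1)\,c(S_v)\,c(S_a)$.*

*Proof.* Let $\Lambda_x$ be a density of $S_{a+v}$. Put $F=\Lambda_x-1$, extended by zero, and put $\chi=\|F\|^2$ and $G(s)=\mathbf EF(s+S_a)$. Then $\mathbf EG(S_v+h_x)=\chi$ and $\mathbf EG(S_{v+1})=0$. The Cauchy-Schwarz inequality gives
$$\chi^2\le(n-1)\,c(S_v)\operatorname{Var}G(S_{v+1}).$$
By (3) and the Efron-Stein inequality the variance is at most $(v+1)c(S_a)\chi$. Since $\chi=(n-1)c(S_{a+v})$, the lemma follows. $\square$

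**(4.3) Lemma.** *Let $0\le F\le1$ with $\beta=\mathbf EF(S_v)>0$, and put $g(x)=\mathbf EF(S_{v-1}+h_x)/\beta$.*

*i) We have $\mathbf E\,g(X)\log g(X)\le v^{-1}\log(1/\beta)$. Moreover, $D_v\le L/v$.*

*ii) If $v=u$ and $\beta\ge e^{-b}$, then $g(x)<1/4$ for at most $32e^{2b}$ values of $x$.*

*Proof.* The measure on $\Omega^v$ with density $F(S_v)/\beta$ has relative entropy at most $\log(1/\beta)$ with respect to the uniform measure. This is at least the sum of the relative entropies of its $v$ marginals, each of which has density $g$. That is the first inequality.

If $F$ is the indicator of a point $s$, then $g(x)=\Lambda_x(s)$, where the $\Lambda_x$ are the densities of $S_{v-1}$. Averaging over $s$ gives $D_v\le H(S_v)/v\le L/v$. This proves i).

For ii) let $f_x$ equal $\Lambda_x$ where $\Lambda_x\le e^b$, and $0$ elsewhere. Suppose that $\mathbf P(S_u=s)\ge e^{-2L}$. Then i) and the inequality $y\log y\ge-1$ give
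$$b\,(1-\bar f(s))\le 2L/u+1\le b/4,$$
so that $\bar f(s)\ge3/4$. The remaining $s$ have total probability at most $e^{-L}\le1/n\le\beta/3$. Hence $\langle F,\bar f\rangle\ge\beta/2$.

On the other hand, $g(x)<1/4$ implies $\langle F,f_x\rangle<\beta/4$. We have $\|f_x\|^2\le e^b$ and $\|F\|^2\le\beta$. By (1.1) the number of such $x$ is therefore at most
$$2e^b\beta/(\beta/4)^2\le32e^{2b}.\qquad\square$$

**(4.4) Proposition.** *We have $(2u+1)\,c(S_{2u})\le e^{-b/500}$.*

*Proof.* Fix $x$, and let $\Lambda_x$ be the corresponding density of $S_{2u}$. Let $F$ be the indicator of the set where $\Lambda_x>e^{2b}$. We first show that
$$\alpha:=\mathbf EF(h_x+S_{2u})\le e^{-b/220}.\tag{6}$$
We may assume that $\alpha>0$. Consider the martingale
$$G_i=\mathbf E\big(F(h_x+S_{2u})\mid X_1,\dots,X_i\big),\qquad0\le i\le u,$$
which starts at $G_0=\alpha$. We shall see that it is likely to become small, and that it can decrease only slowly.

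We have $G_u=G(h_x+S_u)$ with $G(s)=\mathbf EF(s+S_u)$. By Markov's inequality $\mathbf EG(S_{u+1})\le e^{-2b}$. So the set $U=\{s:G(s)\ge e^{-b}\}$ satisfies $\mathbf P(S_{u+1}\in U)\le e^{-b}$. Relative entropy does not increase when we pass to the partition into $U$ and its complement. Therefore
$$b\,\mathbf P(h_x+S_u\in U)\le D_{u+1}+\log2\le b/16+1 .$$
It follows that $G_u<e^{-b}$ with probability at least $1/2$.

Next, condition on $X_1,\dots,X_i$ with $i<u$ and $G_i\ge e^{-b}$. Then $G_{i+1}=G_i\,g(X_{i+1})$. Here $g$ is the function of (4.3), with $v=u$ and $\beta=G_i$, which belongs to
$$s\mapsto\mathbf EF(h_x+S_i+s+S'_{u-i}),$$
where the expectation is over an independent copy $S'$ of the walk.

Call step $i+1$ *bad* if $g(X_{i+1})<1/4$. We stop the martingale as soon as $G_i<e^{-b}$ or a bad step has occurred. By (4.3) ii), it is stopped by a bad step with probability at most $32e^{2b}u/n\le1/4$.

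Put $Y_i=\log(1/G_i)$ for the stopped martingale, except that $Y_i=0$ from a bad step onwards. Then $Y_i\ge0$, and by the above $Y_u>b$ with probability at least $1/4$.

For $y\ge1/4$ we have
$$-\log y\le1-y+4(y\log y-y+1),$$
as one sees by comparing second derivatives. The term in parentheses is non-negative for all $y\ge0$. Since $g$ has mean $1$, the sum of $1-g(z)$ over the $z$ with $g(z)\ge1/4$ is at most $0$. Together with (4.3) i) this gives
$$\mathbf E(Y_{i+1}\mid X_1,\dots,X_i)\le(1+4/u)\,Y_i ,$$
and this holds trivially after stopping. Hence
$$b/4\le\mathbf EY_u\le e^4\log(1/\alpha).$$
As $4e^4<220$, this proves (6).

Now put $v=2u+1$, and let $N$ be the number of $i\le v$ with $X_i=x$. By symmetry $\Lambda_x(S_v)=(n/v)\,\mathbf E(N\mid S_v)$. The binomial variable $N$ has $\mathbf EN^3\le5v/n$, so Jensen's inequality gives
$$\mathbf E\Lambda_x(S_v)^3\le5(n/v)^2 .$$
Since $\alpha=\langle F,\Lambda_x\rangle$, the Cauchy-Schwarz inequality yields $\|\Lambda_x\|^2\le e^{2b}+(n/v)\sqrt{5\alpha}$. Consequently
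$$v\,c(S_{2u})\le3e^{-2b}+\sqrt5\,e^{-b/440}\le e^{-b/500}.\qquad\square$$

*Proof of Theorem (4.1).* Put $j=\lceil14000/\epsilon\rceil$ and $k=2uj$. Then $k\le n$ and $k=O_\epsilon(L/\log n)$. By (4.2) and (4.4) we have
$$c(S_k)\le e^{-jb/500}\le n^{-7}.$$
So the densities of $S_k$ satisfy $\|\Lambda_x-1\|\le n^{-3}$, and hence $d(S_k,S_k+h_x-h_y)\le n^{-3}$.

Let $\Delta$ be the set of differences of two values of $S_k$. Equivalently, $\Delta$ is the set of $z$ with $d(S_k,S_k+z)<1$. Each $z\in\Delta$ is a sum of $k$ elements $h_x-h_y$, so in fact $d(S_k,S_k+z)\le n^{-2}$. By the triangle inequality $\Delta$ is closed under addition, and therefore $\Delta=A_0$. Averaging over $z\in A_0$, we find that $S_k$ is within distance $n^{-2}$ of the uniform distribution on its coset.

On this coset we can therefore write $\mathbf P(S_k=s)\ge(1-\delta_s)/|A_0|$, with numbers $0\le\delta_s\le1$ of mean at most $n^{-2}$. For $a\in2kh_x+A_0$ we obtain
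$$\mathbf P(S_{2k}=a)\ge\frac1{|A_0|^2}\sum_s(1-\delta_s-\delta_{a-s})\ge\frac{1-2n^{-2}}{|A_0|}.$$
Further steps of the walk preserve this lower bound. $\square$

## §5. Power sums and coset weight enumerators

Let $q$ now be any prime power. Let $V\subseteq\mathbf F_q^T$ be the additive group generated by the vectors $(x,x^2,\dots,x^T)$. The system (1) can have a solution only if its right-hand side lies in $V$. If $q$ is prime and $T<q$, then $V=\mathbf F_q^T$.

**(5.1) Theorem.** *For every $0<\epsilon<1$ there is a constant $K$ with the following property. If $q\ge K$, $T\le q^{1-\epsilon}$ and $w\ge KT$, then for every $(a_j)\in V$ the system (1) has at least $(1-1/q)\,q^w/|V|$ solutions in $\mathbf F_q^w$.*

*Proof.* Take $\Omega=\mathbf F_q$, $A=\mathbf F_q^{T+1}$ and $h_x=(1,x,\dots,x^T)$. By the binomial theorem the maps $x\mapsto ax+b$ are induced by linear automorphisms of $A$. We have $A_0=\{0\}\times V$, and $L\le T\log q\le q^{1-\epsilon/2}$ for large $q$. Now apply (4.1). $\square$

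For a coset $D$ of $BCH(t)$ let $N_i(D)$ be the number of its words of weight $i$. The value
$$W_D(p)=\sum_iN_i(D)\,p^i(1-p)^{q-1-i}$$
of its weight enumerator is the probability that the error on a binary symmetric channel with crossover probability $p$ lies in $D$.

**(5.2) Corollary.** *For every $0<\epsilon<1$ there is a constant $K'$ with the following property. If $q=2^m\ge K'$, $2t\le q^{1-\epsilon}$ and $K't/q\le p<1/2$, then every coset $D$ of $BCH(t)$ satisfies*
$$W_D(p)\ge(1-q^{-1}-e^{-t})\,2^{-r}.$$

*Proof.* For $T=2t$ the group $V$ is the group of syndromes, of order $2^r$. Choose $w$ uniform elements of $\mathbf F_q$, where $w$ is a Poisson variable of mean
$$\omega=-\tfrac q2\log(1-2p)\ge pq .$$
Each non-zero element is then chosen an odd number of times with probability $p$, independently of the others. So $W_D(p)$ is the probability that the chosen elements solve (1) for the syndrome of $D$.

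By Chernoff's bound, $w\ge\omega/2$ except with probability at most $e^{-\omega/8}$. We take $K'=\max(4K,8)$ and apply (5.1). $\square$

The mean of $W_D(p)$ over all cosets is $2^{-r}$. So as $t\to\infty$ the bound of (5.2) is an asymptotic equality for almost all cosets.

Some questions remain open. The variables in (5.1) need not be distinct, and (5.2) does not isolate a single coefficient $N_i(D)$. The best constant for $\rho$ in (2.3) ii) lies between $2$ and $4$. We expect that $\bar\rho\sim\rho_0$ for $BCH(t)$ with $t=q^\theta$, but we have not proved this. In view of (3.2), a proof has to use more than double transitivity alone.

## References

[B-H] J. Bretagnolle, C. Huber: Estimation des densités: risque minimax. *Z. Wahrsch. Verw. Gebiete* **47** (1979), 119–137.

[C] S.D. Cohen: The length of primitive BCH codes with minimal covering radius. *Des. Codes Cryptogr.* **10** (1997), 5–16.

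[C-L] G.D. Cohen, S.N. Litsyn: On the covering radius of Reed-Muller codes. *Discrete Math.* **106/107** (1992), 147–155.

[D-K-S] A. Dembo, A. Kagan, L.A. Shepp: Remarks on the maximum correlation coefficient. *Bernoulli* **7** (2001), 343–350.

[E-S] B. Efron, C. Stein: The jackknife estimate of variance. *Ann. Statist.* **9** (1981), 586–596.

[G-V] G. van der Geer, M. van der Vlugt: The coset weight distributions of certain BCH codes and a family of curves. arXiv preprint, June 2001.

[I-S] E. Iceland, A. Samorodnitsky: On coset leader graphs of structured linear codes. arXiv:1802.01184.

[K-T] S. Kavut, S. Tutdere: The covering radii of a class of binary cyclic codes and some BCH codes. *Des. Codes Cryptogr.* **87** (2019), 317–325.

[K+] S. Kudekar, S. Kumar, M. Mondelli, H.D. Pfister, E. Şaşoğlu, R. Urbanke: Reed-Muller codes achieve capacity on erasure channels. *IEEE Trans. Info. Th.* **63** (2017), 4298–4316.

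[L-L] F. Levy-dit-Vehel, S. Litsyn: More on the covering radius of BCH codes. *IEEE Trans. Info. Th.* **42** (1996), 1023–1028.

[O] Y. Ollivier: Ricci curvature of Markov chains on metric spaces. *J. Funct. Anal.* **256** (2009), 810–864.

[T] A. Tietäväinen: On the covering radius of long binary BCH codes. *Discrete Appl. Math.* **16** (1987), 75–77.

[V-S] S.G. Vlăduţ, A.N. Skorobogatov: Covering radius for long BCH codes. *Problemy Peredachi Informatsii* **25** (1989), 38–45.

[W-Z] D. Wan, J. Zhang: NP-hardness of bounded distance decoding for Reed-Solomon codes. arXiv:2609.29120.

[X-Y-Z] M. Xiong, C.H. Yip, F. Zullo: Asymptotic bounds on generalized covering radii of binary primitive BCH codes. arXiv:2608.30961.

[Z] F.L. Zak: *Tangents and Secants of Algebraic Varieties.* Transl. Math. Monographs 127, Amer. Math. Soc., 1993.
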